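\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large weak solutions of the liquid crystal system]{Asymptotic Behavior of Large Weak Solutions to the Liquid Crystal System in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of weak solutions to the nematic liquid crystal system with Ginzburg--Landau penalty in $\R^3$, for arbitrary data of finite energy $E_0$. Every Leray solution is smooth after time $CE_0^2$, where $C$ does not depend on the penalty parameter. For integrable data, all derivatives then decay in every $L^p$, $1\le p\le\infty$, at the rates of the heat equation, and we find the leading terms. This removes the smallness and regularity assumptions from a theorem of Dai and Schonbek. The bounds are uniform in the penalty parameter and pass to the limit system with unit director.
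\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay of solutions of arbitrary size to the following model of a nematic liquid crystal with constant density:
\begin{equation}\label{LCD}
\begin{split}
u_t+u\cdot\nabla u+\nabla\pi&=\nu\Delta u-\nabla\cdot(\nabla d\otimes\nabla d),\\
d_t+u\cdot\nabla d&=\Delta d-f(d),\\
\nabla\cdot u&=0 .
\end{split}
\end{equation}
The unknowns, defined on $\R^3\times(0,\infty)$, are the velocity $u\in\R^3$, the pressure $\pi$ and the director $d\in\R^3$. The viscosity $\nu>0$ is fixed, $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
\[
F(d)=\frac1{4\eta^2}(|d|^2-1)^2,\qquad f(d)=\nabla F(d)=\frac1{\eta^2}(|d|^2-1)d,\qquad \eta>0 .
\]
With $h=\Delta d-f(d)$, the energy density, the energy and the dissipation are
\[
\E=\tfrac12|u|^2+\tfrac12|\nabla d|^2+F(d),\qquad E=\int_{\R^3}\E\,dx,\qquad \D=\int_{\R^3}\nu|\nabla u|^2+|h|^2\,dx .
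\]
Our only standing assumption on the data is
\begin{equation}\label{data}
(u,d)|_{t=0}=(u_0,d_0),\qquad \nabla\cdot u_0=0,\qquad 0<E_0:=E(0)<\infty .
\end{equation}
By Sobolev's inequality there is then a constant vector $w_0$ with $\|d_0-w_0\|_{L^6}\le C\|\nabla d_0\|_{L^2}$, and $|w_0|=1$ because $F(d_0)$ is integrable.

System \eqref{LCD} is a simplification of the equations of Ericksen \cite{Er} and Leslie \cite{Le}, and its analysis began with Lin and Liu \cite{LL}. Its formal limit as $\eta\to0$ is the \emph{constrained system}, in which the second equation becomes
\begin{equation}\label{EL}
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1 .
\end{equation}
Hong, Li and Xin \cite{HLX} and Feng, Hong and Mei \cite{FHM} justified this limit on the lifespan of a strong solution. Lin and Wang \cite{LW} justified it for weak solutions when $d_0$ takes values in a hemisphere, and pointed out that for general data the energy may concentrate.

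Decay for \eqref{LCD} in $\R^3$ was first proved by Dai, Qing and Schonbek \cite{DQS}. Dai and Schonbek \cite{DS} then obtained the rates of the heat equation for all derivatives, when $(u_0,d_0-w_0)$ is regular, integrable and small in $H^1\times H^2$. They remarked that the $L^2$ rates should carry over to weak solutions by approximation, and they expected the higher derivatives to follow because the solutions eventually become small. For the constrained system, decay rates were obtained in $\R^3$ by Liu and Xu \cite{LX} and Gao, Tao and Yao \cite{GTY}, and in the half space by Huang, Wang and Wen \cite{HWW} and Chen and Wang \cite{CW}. All these theorems concern small data. Weak solutions are treated in \cite{DFRSS}, for a $Q$-tensor model which relaxes to the isotropic state.

We prove what was expected in \cite{DS}, for every weak solution satisfying the strong energy inequality, and we go further in three directions. The bounds are independent of $\eta$. They cover all data of finite energy. They also give asymptotic profiles, hence lower bounds. One consequence is that, as $\eta\to0$, no energy concentrates after time $CE_0^2$, whatever the range of $d_0$. For the harmonic map heat flow, regularity at large times follows from Struwe's parabolic monotonicity formula \cite{St,CS}. In the presence of the fluid we use instead an elliptic estimate at a single time.

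The results are stated in Section 2. Section 3 contains higher order energy estimates which are uniform in $\eta$, and Section 4 applies them to weak solutions. In Section 5 we compare the solution with the linear flow and find the decay rate of the energy. The last section proves the main theorem and shows that the results are sharp.

\begin{Remark}
We claim nothing about regularity before time $CE_0^2$. In particular, we do not settle the existence of global weak solutions to the constrained system for general data.
\end{Remark}

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $D^m$ for the tensor of spatial derivatives of order $m$, $\PP$ for the Leray projection, and
\[
G_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t},\qquad \gamma=\gamma(m,p)=\frac m2+\frac32\Big(1-\frac1p\Big).
\]
Thus $\|D^mG_t\|_p=t^{-\gamma}\|D^mG_1\|_p$. Unless other arguments are displayed, \emph{the constants $c,C$ depend only on $\nu$, and $C_m$ only on $\nu$ and $m$}. The symbols $O$, $o$, $\asymp$ refer to $t\to\infty$ and may depend on the solution. We write $R=O_*(t^{-a})$ if
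\[
\|D^mR(t)\|_p=O(t^{-a-\gamma})\quad\text{for all }m\ge0\text{ and }1\le p\le\infty,
\]
and define $o_*(t^{-a})$ in the same way. For example, $G_t=O_*(1)$.

Here is the theorem that we improve. The $H^m$ norms in its original statement are to be read as norms of the $m$-th derivatives, as in its proof.

\begin{Theorem}[\cite{DS}]\label{thm:DS}
Let $\nu=1$, $|d_0|=1$, and let $u_0$ and $d_0-w_0$ belong to $L^1$ and to every $H^m$. If $\|u_0\|_{H^1}+\|d_0-w_0\|_{H^2}$ is small enough, then the regular solution of \eqref{LCD} satisfies
\[
\|D^mu(t)\|_p+\|D^m(d(t)-w_0)\|_p\le C(m,\eta,u_0,d_0)(1+t)^{-\gamma},\qquad m\ge0,\quad p=2,\infty .
\]
\end{Theorem}

We work with the analogue of Leray's class \cite{Ler} for the Navier--Stokes equations.

\begin{Definition}
A \emph{Leray solution} is a pair $(u,d)$ with
\[
u,\nabla d\in C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1),\qquad d-d_0\in C([0,\infty);L^2),
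\]
which satisfies \eqref{data}, solves \eqref{LCD} in distributions (with divergence free test fields in the first equation), and obeys
\begin{equation}\label{SEI}
E(t)+\int_s^t\D\,d\tau\le E(s)\qquad\text{for $s=0$ and a.e. $s>0$, and all $t\ge s$.}
\end{equation}
\end{Definition}

Leray solutions exist for all data \eqref{data}; see Proposition \ref{prop:exist}.

We split the director into a unit vector and a radial remainder. Let $\N=\{y\in\R^3:\frac12\le|y|\le\frac32\}$. Fix $\chi\in C_c^\infty(\R^3\setminus\{0\};[0,1])$ equal to $1$ near $\N$, and put
\[
\Pi(y)=\chi(y)\frac y{|y|},\qquad \Lambda(y)=\chi(y)\Big(y-\frac y{|y|}\Big),\qquad \kappa=\frac2{\eta^2},
\]
\[
n=\Pi(d),\qquad r=\Lambda(d),\qquad U=(u,\nabla n,\nabla r,\sqrt\kappa\,r),\qquad \Phi_m=\|D^mU\|_2 .
\]
Since $F(y)=\frac\kappa8(|y|+1)^2(|y|-1)^2$, we have
\begin{equation}\label{equiv}
|U|^2\le C\E\ \text{ everywhere};\qquad d=n+r\ \text{ and }\ \E\le C|U|^2\ \text{ where }d\in\N .
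\end{equation}
The first result gives regularity and energy estimates of all orders.

\begin{Theorem}\label{thm:reg}
There is $C_*=C_*(\nu)$ with the following property. Set $T_*=C_*E_0^2$. For every $\eta>0$, every Leray solution is smooth for $t\ge T_*/2$, and for such $t$ and all $m\ge0$,
\[
\|d(t)-w_0\|_\infty\le\tfrac12,\qquad
\|D^mu(t)\|_2^2+\|D^{m+1}d(t)\|_2^2\le2\Phi_m^2(t)\le C_mt^{-m}E(t/2).
\]
\end{Theorem}

The main theorem is the following.

\begin{Theorem}\label{thm:main}
Let $\eta>0$ and let $(u,d)$ be any Leray solution with $u_0\in L^1$ and $d_0-w_0\in L^1$. Set $K=E_0^3+\|u_0\|_1^{3/2}+\|d_0-w_0\|_1$. Then for $t\ge T_*$, $m\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{main}
\begin{split}
\|D^mu(t)\|_p&\le C_m\big(\|u_0\|_1+Kt^{-1/2}\big)\,t^{-\gamma},\\
\|D^m(d(t)-w_0)\|_p&\le C_mK\,t^{-\gamma}.
\end{split}
\end{equation}
Moreover, there is a vector $M\perp w_0$ such that
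\begin{gather}
u=o_*(1),\qquad d-w_0=MG_t+o_*(1),\label{profile}\\
1-|d|^2=\eta^2|M|^2|\nabla G_t|^2+o_*(t^{-5/2}).\label{length}
\end{gather}
\end{Theorem}

In particular $\|u(t)\|_2=o(t^{-3/4})$ and $\|1-|d(t)|^2\|_\infty=O(t^{-4})$.

Theorem \ref{thm:main} comes from a comparison with the linear flow which needs no integrability. Define
\[
u_L=e^{\nu t\Delta}u_0,\qquad n_L=e^{t\Delta}\Pi(d_0),\qquad r_L=e^{-\kappa t}e^{t\Delta}\Lambda(d_0),\qquad d_L=n_L+r_L,
\]
\[
U_L=(u_L,\nabla n_L,\nabla r_L,\sqrt\kappa\,r_L),\qquad L(t)=\tfrac12\|U_L(t)\|_2^2,\qquad J(t)=E_0^3+\int_0^tL\,ds .
\]
If $|d_0|=1$, then simply $d_L=e^{t\Delta}d_0$ and $2L=\|u_L\|_2^2+\|\nabla d_L\|_2^2$.

\begin{Theorem}\label{thm:lin}
Let $\eta>0$ and let $(u,d)$ be any Leray solution.

{\rm(i)} For $t\ge T_*$, $m\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{compare}
t^{1/2}\|D^m(u-u_L)(t)\|_p+\|D^m(d-d_L)(t)\|_p\le C_mJ(t)\,t^{-\gamma}.
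\end{equation}

{\rm(ii)} The energy tends to zero. For $0<\alpha\le5/2$, $E=O(t^{-\alpha})$ if and only if $L=O(t^{-\alpha})$. For $0<\alpha<5/2$, $E\asymp t^{-\alpha}$ if and only if $L\asymp t^{-\alpha}$, and in that case
\[
\|D^mu\|_2^2+\|D^{m+1}d\|_2^2\asymp t^{-m-\alpha}\qquad\text{for all }m\ge0 .
\]

{\rm(iii)} If $J(\infty)<\infty$, then $A=\int_0^\infty\!\int(u\otimes u+\nabla d\otimes\nabla d)\,dx\,dt$ is finite, and there is $b\in\R^3$ with $|b|\le CJ(\infty)$ such that
\[
u=u_L-\PP\nabla\cdot(AG_{\nu t})+o_*(t^{-1/2}),\qquad n=n_L+bG_t+o_*(1),\qquad r=r_L+o_*(1).
\]
\end{Theorem}

\begin{Corollary}\label{cor:limit}
Fix data \eqref{data} with $|d_0|=1$, and take Leray solutions of \eqref{LCD} along any sequence $\eta\to0$. Then $\int F(d)\,dx\le C\eta^2E_0^2t^{-3/2}$ for $t\ge T_*$. A subsequence converges with all spatial derivatives, locally uniformly on $\R^3\times[T_*,\infty)$, to a smooth solution of the constrained system. The limit satisfies \eqref{compare}, and also \eqref{main} if $u_0,d_0-w_0\in L^1$.
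\end{Corollary}

For $d\equiv w_0$, system \eqref{LCD} reduces to the Navier--Stokes equations, whose theory is our model. There, eventual regularity is due to Leray \cite{Ler}, the decay rates to Schonbek \cite{Sch} and Wiegner \cite{Wi}, and the rates for derivatives to Schonbek and Wiegner \cite{SW}. The converse of Wiegner's theorem is due to Skal\'ak \cite{Sk}; see also \cite{BPZ}. The velocity profile and the resulting lower bounds are in \cite{Ca,FM,MS}.

\section{Higher order energy estimates}

In this section we show that a strong solution is global, with bounds independent of $\eta$, once the scale invariant product $E\D$ is small. We use the following cases of the Gagliardo--Nirenberg inequality.

\begin{Proposition}[\cite{Ni}]
Let $w\in L^6(\R^3)$. Then
\begin{equation}\label{agmon}
\|w\|_\infty^2\le C\|\nabla w\|_2\|D^2w\|_2 .
\end{equation}
If $0\le j\le m$, $\frac j{m+1}\le\theta<1$ and $\frac1p=\frac16+\frac{j-m\theta}3>0$, then
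\begin{equation}\label{GN}
\|D^jw\|_p\le C(m,\theta)\|w\|_6^{1-\theta}\|D^{m+1}w\|_2^\theta .
\end{equation}
\end{Proposition}

The dissipation controls only the difference $h=\Delta d-f(d)$. The next lemma separates the two terms, without assuming that $d$ is close to the sphere. Its first step is a global form of the almost monotonicity formula of \cite[Section 3]{LW}, and its second step is Hedberg's argument \cite{He}.

\begin{Lemma}\label{le:coercive}
There is an absolute constant $\delta_0>0$ with the following property. Let $\nabla d\in H^1$ and $F(d)\in L^1$, and put $q=(1-|d|^2)/\eta$ and $V=(\nabla d,q)$. If $\delta:=\|\nabla d\|_2\|h\|_2\le\delta_0$, then
\[
\|\nabla V\|_2^2+\|V\|_4^4\le3\|h\|_2^2 .
\]
\end{Lemma}

\begin{proof}
By \eqref{agmon}, $d$ is bounded, so $q\in H^2$. The tensor
\[
\Sigma=\big(\tfrac12|\nabla d|^2+\tfrac14q^2\big)\mathrm{Id}-\nabla d\otimes\nabla d
\]
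belongs to $W^{1,1}$ and satisfies $\sum_j\partial_j\Sigma_{ij}=-h\cdot\partial_id$. Test this identity with the Lipschitz field $X=x/\max(|x|,R)$. As $|X|\le1$, we get $\int\Sigma:\nabla X\le\delta$, that is,
\[
\frac1R\int_{|x|<R}\Big(\frac12|\nabla d|^2+\frac34q^2\Big)dx+\int_{|x|>R}\frac1{|x|}\Big(\Big|\frac x{|x|}\cdot\nabla d\Big|^2+\frac12q^2\Big)dx\le\delta .
\]
The origin is arbitrary, so $\int_{B_R(x)}|V|^2\le2R\delta$ for every ball. Hence the mean of $V$ over $B_R(x)$ has length at most $C\delta^{1/2}/R$.

Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla V|$. At a Lebesgue point $x$, the value $V(x)$ differs from that mean by at most
\[
C\int_{B_R(x)}\frac{|\nabla V(y)|}{|x-y|^{2}}\,dy\le CR\,\mathcal M(x).
\]
Optimizing in $R$ gives $|V|^2\le C\delta^{1/2}\mathcal M$ almost everywhere. By the maximal theorem,
\begin{equation}\label{L4}
\|V\|_4^4\le C\delta\|\nabla V\|_2^2 .
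\end{equation}

Finally, $h=\Delta d+\eta^{-1}qd$, $|d|^2=1-\eta q$ and $d\cdot\Delta d=-\frac\eta2\Delta q-|\nabla d|^2$. Expanding the square,
\begin{align*}
\|h\|_2^2&=\|\Delta d\|_2^2+\|\nabla q\|_2^2+\int\Big(\frac{q^2}{\eta^2}-\frac q\eta\big(q^2+2|\nabla d|^2\big)\Big)dx\\
&\ge\|\nabla V\|_2^2-\|V\|_4^4 ,
\end{align*}
where we used $2\eta^{-1}|q||V|^2\le\eta^{-2}q^2+|V|^4$. Choose $\delta_0$ so that $C\delta_0\le\frac12$ in \eqref{L4}.
\end{proof}

Next we rewrite \eqref{LCD} so that $\eta$ appears only through a linear damping and through the definition of $U$.

\begin{Lemma}\label{le:system}
Every Leray solution satisfies
\begin{equation}\label{system}
u_t-\nu\Delta u=-\PP\nabla\cdot g_0,\qquad n_t-\Delta n=g_1,\qquad r_t-\Delta r+\kappa r=g_2,
\end{equation}
where $g_0=u\otimes u+\nabla d\otimes\nabla d$, and $g=(g_0,g_1,g_2)$ obeys $|g|\le C\E$. If the solution is smooth and $d$ takes values in $\N$, then
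\begin{equation}\label{Dg}
|D^mg|\le C_m\sum_{k\ge2}\ \sum_{j_1+\dots+j_k=m+2-k}|D^{j_1}U|\cdots|D^{j_k}U| .
\end{equation}
\end{Lemma}

\begin{proof}
The functions $d_t$, $D^2d$ and $|\nabla d|^2$ are locally integrable. So for $\Theta\in\{\Pi,\Lambda\}$ the chain rule gives
\[
(\partial_t-\Delta)\Theta(d)=-u\cdot\nabla(\Theta(d))-\sum_iD^2\Theta(d)(\partial_id,\partial_id)-D\Theta(d)f(d).
\]
The first two terms are bounded by $C\E$. For $y\in\N$,
\[
D\Pi(y)f(y)=0,\qquad \kappa\Lambda(y)-D\Lambda(y)f(y)=-\frac\kappa2(|y|+2)(|y|-1)^2\frac y{|y|}.
\]
For $y\notin\N$ both left sides are bounded by $C\kappa$, while $F(y)\ge c\kappa$. In either case they are bounded by $CF(y)$, which proves $|g|\le C\E$.

If $d$ takes values in $\N$, put $Q=\sum_iD^2\Pi(d)(\partial_id,\partial_id)$. Then
\begin{equation}\label{g}
g_1=-u\cdot\nabla n-Q,\qquad g_2=-u\cdot\nabla r+Q-\tfrac12(|d|+2)\,|\sqrt\kappa\,r|^2\,n .
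\end{equation}
Since $\nabla d=\nabla n+\nabla r$, each component of $g$ is a quadratic form in $U$ whose coefficients are smooth functions of $d\in\N$, independent of $\eta$. The Leibniz and chain rules give \eqref{Dg}.
\end{proof}

We recall the standard local theory for fixed $\eta$. From
\[
|f(y)|\le C\eta^{-2}\big(|1-|y|^2|+|y-w_0|^3\big),\qquad |Df(y)|\le C\eta^{-2}(1+|y-w_0|^2)
\]
we get, for fields of energy at most $E_0$,
\begin{equation}\label{flip}
\|f(d)\|_2\le C(\eta,E_0),\qquad \|f(d)-f(\tilde d)\|_2\le C(\eta,E_0)\|d-\tilde d\|_{H^1}.
\end{equation}
Suppose also that $u_0,\nabla d_0\in H^1$. Then $f$ is Lipschitz from bounded subsets of $d_0+H^2$ to $H^1$. Moreover, for $X_T=C([0,T];H^1)\cap L^2(0,T;H^2)$, inequality \eqref{agmon} gives
\[
\|V_1V_2\|_{L^2(0,T;H^1)}\le CT^{1/4}\|V_1\|_{X_T}\|V_2\|_{X_T}.
\]
The contraction principle therefore yields a \emph{strong solution}, with $u,\nabla d\in X_T$ and $d-d_0\in C([0,T];H^2)$. It satisfies \eqref{SEI} with equality, and it continues as long as $\|\nabla u\|_2+\|D^2d\|_2$ stays bounded. By parabolic smoothing, $u$, $\nabla d$ and $1-|d|^2$ are smooth functions of $t>0$ with values in every $H^m$.

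\begin{Lemma}\label{le:small}
There is $\varepsilon=\varepsilon(\nu)>0$ such that, if $u_0,\nabla d_0\in H^1$ and $E(0)\D(0)\le\varepsilon$, then the strong solution is global, $|d-w_0|\le\frac12$, and
\[
\Phi_m^2(t)\le C_m(t-s)^{-m}E(s),\qquad 0<s<t,\quad m\ge0 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: the initial time.} Put $\sigma=\Phi_0\Phi_1$. At $t=0$, Lemma \ref{le:coercive} applies with $\delta\le\sqrt{2\varepsilon}$. With \eqref{agmon} it gives $\|d-w_0\|_\infty^2\le C\sqrt\varepsilon$, so $d$ takes values in $\N$. Then $r=-\eta qd/(|d|+|d|^2)$, and hence $|\nabla U|\le|\nabla u|+C(|\nabla V|+|V|^2)$. Thus $\Phi_1^2(0)\le C\D(0)$ and $\sigma(0)\le C\sqrt\varepsilon$.

\emph{Step 2: global existence.} Consider a time interval on which $|d-w_0|\le\frac12$. Apply $D^m$ to the three equations in \eqref{system}, and multiply by $D^mu$, $-\Delta D^mn$ and $(\kappa-\Delta)D^mr$ respectively. Note that
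\[
\|(\kappa-\Delta)D^mr\|_2^2\ge\|D^{m+2}r\|_2^2+\kappa\|D^{m+1}r\|_2^2 .
\]
By Young's inequality we obtain, with $2c_0=\min(1,\nu)$,
\begin{equation}\label{Em}
\frac d{dt}\Phi_m^2+2c_0\Phi_{m+1}^2\le C\|D^mg\|_2^2 .
\end{equation}
By \eqref{Dg}, Sobolev's inequality and $\Phi_1^2\le\Phi_0\Phi_2$,
\begin{gather*}
\|g\|_2^2\le C\|U\|_4^4\le C\sigma\Phi_1^2,\\
\|\nabla g\|_2^2\le C\big(\|U\|_3^2\|\nabla U\|_6^2+\|U\|_6^6\big)\le C(\sigma+\sigma^2)\Phi_2^2 .
\end{gather*}
Also $\|d-w_0\|_\infty^2\le C\sigma$ by \eqref{agmon}. So there is $\sigma_0=\sigma_0(\nu)\le1$ such that, while $|d-w_0|\le\frac12$ and $\sigma\le\sigma_0$, we have $|d-w_0|\le\frac14$ and
\begin{equation}\label{E01}
\frac d{dt}\Phi_m^2+c_0\Phi_{m+1}^2\le0,\qquad m=0,1 .
\end{equation}
In particular $\sigma$ does not increase. For small $\varepsilon$, Step 1 and continuity show that these conditions hold on the whole lifespan. Then $\Phi_1$ is bounded, so the solution is global. From \eqref{E01} we also get
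\begin{equation}\label{Phi1}
(t-s)\Phi_1^4(t)\le\Phi_1^2(s)\int_s^t\Phi_1^2\,d\tau\le C\sigma^2(s)\le C .
\end{equation}

\emph{Step 3: higher derivatives.} Let $m\ge2$, and consider a product of $k$ factors in \eqref{Dg}. Put $\theta=1-\frac{k-1}{2m}<1$. Since
\[
\sum_i\frac{j_i}{m+1}=1-\frac{k-1}{m+1}\le\theta<\frac{m+2-k/2}m=\sum_i\frac{j_i+1/2}m,
\]
we can choose $\theta_i\in[\frac{j_i}{m+1},\frac{j_i+1/2}m)$ with sum $\theta$. The numbers $\frac1{p_i}=\frac16+\frac{j_i-m\theta_i}3$ are positive and have sum $\frac12$. By H\"older's inequality and \eqref{GN}, the $L^2$ norm of the product is at most $C_m\Phi_1^{k-\theta}\Phi_{m+1}^\theta$. As $\frac{k-\theta}{1-\theta}=2m+1$, Young's inequality turns \eqref{Em} into
\[
\frac d{dt}\Phi_m^2+c_0\Phi_{m+1}^2\le C_m\Phi_1^{4m+2}\le C_m(t-s)^{-m}\Phi_1^2 ,
\]
where the last step is \eqref{Phi1}. Inequalities of this kind for the Navier--Stokes equations go back to \cite{FGT}. By \eqref{E01}, this one also holds for $m=1$. Set
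\[
Y_m=(t-s)^m\Phi_m^2(t)+c_0\int_s^t(\tau-s)^m\Phi_{m+1}^2\,d\tau .
\]
Multiplying by $(t-s)^m$ and integrating, we find $Y_m\le C_m(Y_{m-1}+Y_0)$ for $m\ge1$. Since $Y_0\le\Phi_0^2(s)\le CE(s)$, the lemma follows by induction.
\end{proof}

\section{Eventual regularity of weak solutions}

In this section we prove Theorem \ref{thm:reg}. For completeness we first carry out Leray's construction \cite{Ler} for \eqref{LCD}. Bounded domains are treated in \cite{LL}. We write $W=(u,\nabla d)$, and $(\nabla d)^Th$ for the vector with components $h\cdot\partial_id$.

\begin{Proposition}\label{prop:exist}
For every $\eta>0$ and all data \eqref{data} there is a Leray solution.
\end{Proposition}

\begin{proof}
Let $S$ be convolution with a standard even mollifier supported in $B_\epsilon$, $\epsilon\le1$. Put $v=Su$ and consider
\[
u_t-\nu\Delta u=-\PP\big(v\cdot\nabla u+\nabla\cdot S(\nabla d\otimes\nabla d)\big),\qquad d_t-\Delta d=-v\cdot\nabla d-f(d).
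\]
By \eqref{flip}, the right sides are Lipschitz on bounded sets as maps of $(u,d-d_0)\in L^2\times H^1$ into $H^{-1}\times L^2$. So there is a local solution with $W\in C_tL^2\cap L^2_tH^1$, whose lifespan depends on the data only through $E_0$. The first equation reads $u_t+v\cdot\nabla u+\nabla P=\nu\Delta u-S((\nabla d)^Th)$, with
\[
P=S\big(\tfrac12|\nabla d|^2+F(d)\big)+\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j\big(v_iu_j+S(\partial_id\cdot\partial_jd)\big).
\]
For a bounded Lipschitz function $\phi(x)$, integration by parts gives
\begin{multline}\label{local}
\frac d{dt}\int\phi\,\E+\int\phi\,(\nu|\nabla u|^2+|h|^2)=\int\big(\phi v-S(\phi u)\big)\cdot(\nabla d)^Th\\
+\int\nabla\phi\cdot\big(\tfrac12|u|^2v+Pu-\nu(\nabla u)^Tu-(\nabla d)^Td_t\big).
\end{multline}
Taking $\phi=1$ gives the energy equality, so the solution is global.

On each interval $[0,T]$ we have the following bounds, uniformly in $\epsilon$. By \eqref{flip}, $W$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, hence in $L^3_{t,x}\cap L^{8/3}_tL^4$. So $(u_t,d_t)$ is bounded in $L^{4/3}_t(H^{-1}\times L^2)$. Since $F(d)^{3/2}\le C(\eta)(F(d)+|d-w_0|^6)$, the pressure $P$ is bounded in $L^{3/2}_{t,x}$. Finally,
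\[
|\phi v-S(\phi u)|\le\epsilon\|\nabla\phi\|_\infty S|u|\le C\|\nabla\phi\|_\infty\|u\|_6,\qquad |d_t|\le|h|+|v||\nabla d| .
\]
Hence the right side of \eqref{local} has norm at most $C(T,\eta,E_0)\|\nabla\phi\|_\infty$ in $L^1(0,T)$.

By the Aubin--Lions lemma, along a sequence $\epsilon\to0$, $W(t)$ converges weakly in $L^2$ for all $t$ and strongly in $L^2_{loc}$ for a.e. $t$, and $d(t)$ converges in $L^4_{loc}$ for all $t$. The limit solves \eqref{LCD} and has the required regularity. Take $\phi=\phi_1(x/R)$, where $\phi_1\ge0$ is a cutoff equal to $1$ near the origin. Integrate \eqref{local} from $s$ to $t$, where $s$ is zero or a time of strong convergence. Letting $\epsilon\to0$ and then $R\to\infty$ gives \eqref{SEI}.
\end{proof}

The next lemma follows Serrin's argument \cite{Se}; compare \cite{LL}.

\begin{Lemma}\label{le:ws}
A Leray solution $(u,d)$ with $u_0,\nabla d_0\in H^1$ coincides with the strong solution $(\tilde u,\tilde d)$ with the same data, as long as the latter exists.
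\end{Lemma}

\begin{proof}
Here constants may depend on $\eta$ and $E_0$. As above, $(u_t,d_t)\in L^{4/3}_t(H^{-1}\times L^2)$ on bounded intervals, and $f(d)\in L^\infty_tL^2$. For a.e. $t$ the field $d$ is bounded, so $F(d)\in H^1$ and $\int u\cdot\nabla(F(d))=0$. Hence $\int F(d)$ is absolutely continuous, with derivative $\ip{f(d)}{d_t}=\ip{f(d)}h$. Subtracting this from \eqref{SEI},
\[
\tfrac12\|W(t)\|_2^2+\int_0^t\nu\|\nabla u\|_2^2+\ip h{\Delta d}\,d\tau\le\tfrac12\|W(0)\|_2^2 .
\]
The same holds for $\tilde W=(\tilde u,\nabla\tilde d)$. Since $\tilde W\in C_tH^1$ and $\tilde W_t\in L^2_tL^2$, the product rule applies to $\ip W{\tilde W}$ and gives
\begin{align*}
\frac d{dt}\ip W{\tilde W}={}&-2\nu\ip{\nabla u}{\nabla\tilde u}-\ip h{\Delta\tilde d}-\ip{\tilde h}{\Delta d}-\ip{u\cdot\nabla u}{\tilde u}-\ip{\tilde u\cdot\nabla\tilde u}u\\
&-\ip{\tilde u\cdot\nabla(d-\tilde d)}{\Delta d}+\ip{u\cdot\nabla(d-\tilde d)}{\Delta\tilde d}.
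\end{align*}
Put $v=u-\tilde u$, $z=d-\tilde d$ and $Z=(v,\nabla z)$. The three relations combine to
\begin{multline*}
\tfrac12\|Z(t)\|_2^2+\int_0^t\nu\|\nabla v\|_2^2+\|\Delta z\|_2^2\,d\tau\le\int_0^t\Big[\ip{v\cdot\nabla v}{\tilde u}+\ip{\tilde u\cdot\nabla z}{\Delta z}\\
-\ip{v\cdot\nabla z}{\Delta\tilde d}+\ip{f(d)-f(\tilde d)}{\Delta z}\Big]d\tau .
\end{multline*}
After an integration by parts in the third term, the first three terms in the bracket are bounded by $C\|\tilde W\|_\infty\|Z\|_2\|\nabla Z\|_2$. By \eqref{flip}, the fourth is bounded by $C\|z\|_{H^1}\|\Delta z\|_2$. The equation for $z$ gives
\[
\frac12\frac d{dt}\|z\|_2^2\le\|\tilde W\|_\infty\|v\|_2\|z\|_2+C\|z\|_{H^1}^2 .
\]
So $y=\|Z\|_2^2+\|z\|_2^2$ satisfies $y(t)\le C\int_0^t(1+\|\tilde W\|_\infty^2)\,y\,d\tau$. Since $\tilde W\in L^2_tL^\infty$, Gronwall's lemma gives $y=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:reg}]
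Take $\varepsilon$ from Lemma \ref{le:small} and set $C_*=8/\varepsilon$. As $\int_0^\infty\D\le E_0$, the set of times where $E_0\D>\varepsilon$ has measure at most $T_*/8$. So there is $t_0\in(0,T_*/4)$ such that $W(t_0)\in H^1$, $E(t_0)\D(t_0)\le\varepsilon$, and \eqref{SEI} holds with $s=t_0$. By Lemma \ref{le:ws}, from time $t_0$ on the solution is the global strong solution of Lemma \ref{le:small}. For $t\ge T_*/2$ we have $t/2>t_0$, and we apply that lemma between the times $t/2$ and $t$.
\end{proof}

\section{Optimal decay rate of the energy}

We now prove Theorem \ref{thm:lin}. As in \cite{Wi}, the effect of the nonlinear terms is measured by
\[
I(t)=\int_0^tE\,ds .
\]
By \eqref{SEI} we have $tE(t)\le I(t)\le E_0t$.

\begin{Lemma}\label{le:g}
For $t\ge T_*/2$, $m\ge0$ and $1\le p\le\infty$, we have $\|D^mg(t)\|_p\le C_mt^{-\gamma}E(t/2)$.
\end{Lemma}

\begin{proof}
Theorem \ref{thm:reg}, \eqref{agmon} and interpolation between $L^2$ and $L^\infty$ give
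\[
\|D^jU\|_{2p}\le C_jt^{-\frac j2-\frac34(1-\frac1p)}E(t/2)^{1/2}.
\]
Since $E_0\le Ct^{1/2}$, we also have $\|D^jU\|_\infty\le C_jt^{-(j+1)/2}$. In each product in \eqref{Dg}, use the first bound for two factors and the second for the others.
\end{proof}

\begin{Lemma}\label{le:duhamel}
For $t\ge T_*$, $m\ge0$ and $1\le p\le\infty$,
\[
t^{1/2}\|D^m(U-U_L)(t)\|_p+\|D^m(d-d_L)(t)\|_p\le C_mI(t)\,t^{-\gamma}.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{le:system}, $\|g(s)\|_1\le CE(s)$ for all $s$, including the times before $T_*$. So Duhamel's formula applies to \eqref{system} from time $0$. It expresses $n-n_L$, $r-r_L$ and the components of $U-U_L$ in the form
\begin{equation}\label{duh}
\int_0^t\Gamma_{t-s}*g_i(s)\,ds,\qquad\text{where}\quad \|D^m\Gamma_\tau\|_p\le C_m\tau^{-a-\gamma}.
\end{equation}
For $n$ and $r$ the kernels are $G_\tau$ and $e^{-\kappa\tau}G_\tau$, and $a=0$. For $\nabla n$, $\nabla r$ and $\sqrt\kappa\,r$ we have $a=\frac12$, because $\sqrt\kappa\,e^{-\kappa\tau}\le\tau^{-1/2}$. For $u$ we also have $a=\frac12$. Indeed, the kernel of $-e^{\nu\tau\Delta}\PP\nabla\cdot$ is $\tau^{-2}\Gamma_1(x/\sqrt\tau)$ with $|D^m\Gamma_1(x)|\le C_m(1+|x|)^{-4-m}$, by the classical bounds on the Oseen kernel \cite[Chapter 11]{LR}.

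Split the integral at $t/2$. Let the derivatives fall on the kernel in the first part and on $g$ in the second. By Lemma \ref{le:g}, the $L^p$ norm of the $m$-th derivative is at most
\begin{equation}\label{split}
C_mt^{-a-\gamma}I(t/2)+C_mt^{-\gamma}\int_{t/2}^t(t-s)^{-a}E(s/2)\,ds .
\end{equation}
In the last integral $E(s/2)\le4I(t)/t$, so \eqref{split} is at most $C_mt^{-a-\gamma}I(t)$. Since $d=n+r$ for $t\ge T_*$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lin}]
(i) For $t\ge T_*$, \eqref{equiv} and Lemma \ref{le:duhamel} give
\begin{equation}\label{EL2}
cE\le\Phi_0^2\le CE,\qquad \big|\Phi_0-\sqrt{2L}\big|\le Ct^{-5/4}I .
\end{equation}
Therefore
\[
I'=E\le CL+Ct^{-5/2}I^2\le CL+CE_0t^{-3/2}I .
\]
Now $\int_{T_*}^\infty E_0t^{-3/2}dt=2C_*^{-1/2}$ and $I(T_*)\le C_*E_0^3$. Gronwall's lemma yields
\begin{equation}\label{IJ}
I(t)\le CJ(t),\qquad t\ge T_*,
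\end{equation}
and \eqref{compare} follows from Lemma \ref{le:duhamel}.

(ii) Since $U_L(0)\in L^2$, we have $L\to0$. Also $t^{-5/4}I\le E_0t^{-1/4}$. So $E\to0$ by \eqref{EL2}. Suppose that either $E$ or $L$ is $O(t^{-\alpha})$. Then $I=O(1+\int_1^ts^{-\alpha}ds)$, by the definition of $I$ or by \eqref{IJ}. Hence $t^{-5/4}I$ is $o(t^{-\alpha/2})$ if $\alpha<5/2$, and $O(t^{-\alpha/2})$ if $\alpha=5/2$. Both equivalences now follow from \eqref{EL2}.

Let $L\asymp t^{-\alpha}$ with $0<\alpha<5/2$. The upper bounds for the derivatives are given by Theorem \ref{thm:reg}. For the lower bounds put $W_L=(u_L,\nabla n_L)$. As $r_L$ decays exponentially, $\|W_L\|_2^2\asymp t^{-\alpha}$. For a large fixed $N$ and all large $t$,
\[
\tfrac12\|W_L(t)\|_2^2\le\|W_L(t)\|_2^2-\|W_L(Nt)\|_2^2\le CNt\|\nabla W_L(t)\|_2^2 .
\]
Together with $\|\nabla W_L\|_2^m\le\|W_L\|_2^{m-1}\|D^mW_L\|_2$ for $m\ge1$, this bounds $t^{m+\alpha}\|D^mW_L\|_2^2$ from below. Finally, $\|D^m(W-W_L)\|_2^2=o(t^{-m-\alpha})$ by Lemma \ref{le:duhamel}.

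(iii) By \eqref{IJ}, $E$ is integrable. So $g\in L^1(\R^3\times(0,\infty))$ and $tE(t)\le2\int_{t/2}^tE\to0$. The second term in \eqref{split} is therefore $o(t^{-a-\gamma})$. For $r$, the first term carries an extra factor $e^{-\kappa t/2}$, so $r-r_L=o_*(1)$. For $u$ and $n$ the kernels are self-similar. Thus for $s\le t/2$ and $y\in\R^3$,
\[
t^{a+\gamma}\big\|D^m\big(\Gamma_{t-s}(\cdot-y)-\Gamma_t\big)\big\|_p=\big\|D^m\big(\Gamma_{1-s/t}(\cdot-y/\sqrt t)-\Gamma_1\big)\big\|_p .
\]
The right side is bounded, and it tends to zero for fixed $(y,s)$. By dominated convergence, \eqref{duh} equals $\Gamma_t\int_0^\infty\!\int g_i\,dy\,ds+o_*(t^{-a})$. This is the assertion, with $b=\int_0^\infty\!\int g_1\,dy\,ds$.
\end{proof}

\section{Decay of all derivatives for integrable data}

In this section we prove the main theorem and Corollary \ref{cor:limit}, and then discuss optimality.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
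The maps $\Pi$ and $\Lambda$ are Lipschitz, with $\Pi(w_0)=w_0$ and $\Lambda(w_0)=0$. So
\begin{equation}\label{lip}
|\Pi(d_0)-w_0|+|\Lambda(d_0)|\le C|d_0-w_0| .
\end{equation}
By Plancherel's theorem,
\[
4\int_0^\infty L\,dt=\nu^{-1}\|u_0\|_{\dot H^{-1}}^2+\|\Pi(d_0)-w_0\|_2^2+\|\Lambda(d_0)\|_2^2 .
\]
The inequalities of Sobolev and H\"older give
\[
\|u_0\|_{\dot H^{-1}}^2\le C\|u_0\|_{6/5}^2\le C\|u_0\|_1^{4/3}E_0^{1/3},\qquad \|d_0-w_0\|_2^2\le C\|d_0-w_0\|_1^{4/5}E_0^{3/5}.
\]
Hence, by Young's inequality,
\begin{equation}\label{JK}
J(\infty)\le C\big(E_0^3+\|u_0\|_1^{3/2}+\|d_0-w_0\|_2^2\big)\le CK .
\end{equation}
Now \eqref{main} follows from \eqref{compare}, \eqref{lip} and the bound $\|D^me^{t\Delta}\psi\|_p\le C_mt^{-\gamma}\|\psi\|_1$.

For $\psi\in L^1$ we have $e^{t\Delta}\psi=G_t\int\psi+o_*(1)$, by the dominated convergence argument above. An integrable divergence free field has mean zero. So Theorem \ref{thm:lin}(iii) gives $u=o_*(1)$, $r=o_*(1)$ and
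\begin{equation}\label{M}
n-w_0=MG_t+o_*(1),\qquad M=b+\int(\Pi(d_0)-w_0)\,dx .
\end{equation}
This proves \eqref{profile}. By the Leibniz rule,
\[
O_*(t^{-a})\,O_*(t^{-a'})=O_*(t^{-a-a'-3/2}),
\]
with $o_*$ on the right if one factor is $o_*$. Multiplication by a smooth function of $d$ preserves these classes. Since $|n|=1$ for $t\ge T_*$, we have $(n-w_0)\cdot w_0=-\frac12|n-w_0|^2=O_*(t^{-3/2})$. Comparing with \eqref{M}, we find $M\cdot w_0=0$.

It remains to prove \eqref{length}. Duhamel's formula on $[t/2,t]$ shows that
\begin{equation}\label{damp}
R=O_*(1),\quad(\partial_t-\Delta+\kappa)R=O_*(t^{-a})\quad\Longrightarrow\quad R=O_*(t^{-a}),
\end{equation}
and the same holds with $o_*(t^{-a})$ in both places. We have $E=O(t^{-3/2})$ by \eqref{equiv} and the bounds just proved. So $g_2=O_*(t^{-3/2})$ by Lemma \ref{le:g}, and $r=O_*(t^{-3/2})$ by \eqref{damp}. Inserting this in \eqref{g} gives $g_2=Q+O_*(t^{-7/2})$.

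Next, $D^2\Pi(d)=D^2\Pi(w_0)+O_*(1)$ and $\partial_id=M\partial_iG_t+o_*(t^{-1/2})$. As $M\perp w_0$, we have $D^2\Pi(w_0)(M,M)=-|M|^2w_0$. Thus
\[
g_2=Q_0+o_*(t^{-5/2}),\qquad Q_0=-|M|^2|\nabla G_t|^2w_0 .
\]
Since $(\partial_t-\Delta)Q_0=O_*(t^{-7/2})$, we may apply \eqref{damp} to $r-Q_0/\kappa$ and obtain $r=Q_0/\kappa+o_*(t^{-5/2})$. The identity $1-|d|^2=-2n\cdot r-|r|^2$ now gives \eqref{length}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:limit}]
Since $|d_0|=1$, we have $r_L=0$, and $E_0$, $T_*$, $u_L$, $d_L$, $J$, $K$ do not depend on $\eta$. Split \eqref{duh} for $r$ at $t/2$, keeping the exponential factor. For $t\ge T_*$ this gives
\[
\|D^mr(t)\|_p\le C_m\big(te^{-\kappa t/2}+\kappa^{-1}\big)E_0t^{-\gamma}\le C_m\eta^2E_0t^{-\gamma}.
\]
The bound on $\int F(d)\le C\kappa\|r\|_2^2$ follows.

By Theorem \ref{thm:reg}, Lemma \ref{le:g} and \eqref{system}, the fields $u$, $\nabla n$, $u_t$, $n_t$ are bounded in $L^\infty(T_*,\infty;H^m)$ for each $m$, uniformly in $\eta$. The Arzel\`a--Ascoli theorem gives the convergent subsequence. In the limit $d=n$ has unit length, so $Q=-|\nabla d|^2d$, and the equation for $n$ becomes \eqref{EL}. The momentum equation passes to the limit against divergence free test fields. Smoothness in time follows from the equations. The bounds \eqref{compare} and \eqref{main} persist by lower semicontinuity of the norms.
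\end{proof}

When $M\ne0$, \eqref{profile} gives $t^\gamma\|D^m(d-w_0)\|_p\to|M|\,\|D^mG_1\|_p>0$ for all $m$ and $p$. We finish by showing that this happens for a dense set of data, and that the other exponents cannot be improved either.

\begin{Proposition}
{\rm(a)} Fix a divergence free $u_0\in L^1\cap L^2$. Among unit fields $d_0$ with $d_0-w_0\in L^1\cap H^1$, those for which every Leray solution has $M\ne0$ are dense for the $H^1$ distance.

{\rm(b)} For each $\beta\in(0,\frac12)$ there are integrable data for which $\|u\|_2\asymp t^{-3/4-\beta}$.

{\rm(c)} There is a Leray solution for which $L$ decays exponentially and $E\asymp t^{-5/2}$.

{\rm(d)} For each $E_0>0$ there are $\eta>0$ and a Leray solution of initial energy $E_0$ such that $\|d(t)-w_0\|_\infty>\frac12$ for $0\le t\le cE_0^2$.
\end{Proposition}

\begin{proof}
(a) Take a unit vector $a\perp w_0$ and $\phi\in C_c^\infty$ with $\int\phi=1$. Let $d_0^R(x)$ be the rotation of $d_0(x)$ through the angle $\mu R^{-3}\phi(x/R)$ in the oriented plane $(w_0,a)$. For fixed $\mu$ and $R\to\infty$,
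\[
\|d_0^R-d_0\|_{H^1}\to0,\qquad\int(d_0^R-d_0)\,dx\to\mu a .
\]
By the first inequality in \eqref{JK}, for large $R$ the vector $b$ of any solution with data $(u_0,d_0^R)$ has a bound independent of $\mu$. So $M\ne0$ by \eqref{M}, if $\mu$ and then $R$ are large.

(b) Let $d_0=w_0$ and $u_0=(\partial_2\psi,-\partial_1\psi,0)\in L^1\cap L^2$, where $\psi=(1+|x|^2)^{-1-\beta}$. As $\xi\to0$, $|\xi|^{1-2\beta}\hat\psi(\xi)$ has a positive limit. Hence $\|u_L\|_2\asymp t^{-3/4-\beta}$, while $\|u-u_L\|_2=O(t^{-5/4})$ by \eqref{compare}.

(c) This is a Navier--Stokes phenomenon; compare \cite{MS}. Take $d\equiv w_0$ and $u_0=\lambda v$. Here $v\neq0$ is a divergence free Schwartz field with $v_3=0$, and $\hat v$ vanishes near the origin. Then $L$ decays exponentially. For small $\lambda$ we have $T_*\le\lambda$ and $J(\infty)\le C(v)\lambda^2$. Using \eqref{SEI} for $t\le\lambda$ and \eqref{compare} for $t\ge\lambda$, we get
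\[
\int_0^\infty\|u-u_L\|_2^2\,dt\le C(v)(\lambda^3+\lambda^{5/2}).
\]
So, as $\lambda\to0$, $\lambda^{-2}A$ tends to a nonzero matrix whose $(3,3)$ entry vanishes. For small $\lambda$, then, $A$ is not a multiple of the identity, and $\PP\nabla\cdot(AG_{\nu t})\ne0$. Theorem \ref{thm:lin}(iii) gives $E\asymp t^{-5/2}$.

(d) Fix a Leray solution with $\eta=1$ and $d_0=-w_0$ on a ball. Since $d-d_0\in C_tL^2$, we have $\|d(t)-w_0\|_\infty>\frac12$ on some interval $[0,\tau]$. The pair $(\lambda^{-1}u,d)(x/\lambda,t/\lambda^2)$ is a Leray solution with $\eta=\lambda$. This scaling multiplies the energy by $\lambda$ and the time $\tau$ by $\lambda^2$.
\end{proof}

\end{document}
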